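\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Galois actions of torsion Abelian groups: a short proof]{Model companions for Galois actions of torsion Abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60; Secondary 12H10, 12L12, 20E18.}
\thanks{\textit{Key words and phrases}. Model companion, Pr\"{u}fer group, Artin--Schreier extension, Frattini argument.}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\res}{res}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

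\begin{document}

\begin{abstract}
We give a short proof of the theorem of Beyarslan and Kowalski which determines the torsion Abelian groups whose actions on fields have a model companion, together with its assertions about simplicity. Non-existence follows from one trace computation with Artin--Schreier equations. Existence follows from Sylow theory and an axiom scheme about polynomials in one variable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a group. A \emph{$G$-field} is a field on which $G$ acts by automorphisms. We regard it as a structure in the language $L_G$, which adds to the language of rings a function symbol for each element of $G$. The model companion of the theory of $G$-fields, when there is one, is called $G$-TCF. The following earlier results are the relevant ones here.
\begin{itemize}
\item The theory $\Zz$-TCF exists and is known as ACFA \cite{Mac,CH}.
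\item For finite $G$, the theory $G$-TCF was obtained by Sj\"{o}gren \cite{Sjo} and by Hoffmann and Kowalski \cite{HK}.
\item Beyarslan and Kowalski \cite{BK} settled the case of torsion Abelian groups.
\item In a recent preprint, Yanagawa \cite[Theorem C]{Ya} characterizes all the groups $G$ for which $G$-TCF exists.
\end{itemize}
Our aim is a short proof of the main result of \cite{BK}.

\begin{theorem}[Beyarslan--Kowalski]\label{main}
For a torsion Abelian group $A$, the following are equivalent.
\begin{enumerate}
\item The theory $A$-$\mathrm{TCF}$ exists.
\item Every primary component of $A$ is a finite group or a Pr\"{u}fer group.
\end{enumerate}
Under these conditions $A$-$\mathrm{TCF}$ is simple, and for infinite $A$ it is neither stable nor supersimple.
\end{theorem}
The last assertion is understood, and will be proved, for every completion of $A$-TCF.

Throughout, $A$ is a torsion Abelian group written multiplicatively, $p$ and $q$ are primes, and $A_{(p)}$ is the $p$-primary component of $A$. We write $C_p$ for the group of order $p$, $C_{p^\infty}$ for the Pr\"{u}fer $p$-group, $K^F$ for the fixed field of a group $F$, and $\gal(K)$ for the absolute Galois group of $K$. A $G$-field is \emph{strict} if the action is faithful, and \emph{$G$-closed} if the action extends to no proper algebraic extension. ``Existentially closed'' is shortened to \emph{e.c.} A field is \emph{PAC} if every geometrically integral affine variety over it has a rational point, and \emph{bounded} if it has finitely many separable extensions of each finite degree.

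We will use the following axioms.
\begin{definition}\label{axioms}
Assume that $A$ satisfies Condition (2) of Theorem \ref{main}. Let $B_p:=A_{(p)}$ if $A_{(p)}$ is finite, and let $B_p$ be the subgroup of order $p$ if $A_{(p)}\cong C_{p^\infty}$. The theory $T_A$ says of an $A$-field $K$ that:
\begin{enumerate}
\item[(A1)] $K$ is strict and perfect;
\item[(A2)] $K^F$ is PAC for every finite $F\leqslant A$;
\item[(A3)] for every $p$, if $f\in K^{B_p}[X]$ is irreducible over $K$, then $p$ does not divide $\deg f$.
\end{enumerate}
\end{definition}

Let us compare our proof with the earlier ones. Both of them determine the absolute Galois groups of e.c.\ fields by means of universal Frattini covers and ranks of free pro-$p$ groups. In \cite{BK}, both implications depend on a pronilpotency theorem proved by a transfinite construction. Non-existence then needs the Nielsen--Schreier formula, existence needs an approximation by towers of PAC fields and a chain of theories, and simplicity comes from a criterion of Hoffmann \cite{Hoff}. In the far more general setting of \cite{Ya} (see the outline in Sections 1.1--1.3 there), non-existence for a locally finite group comes from a boundedness theorem for saturated e.c.\ fields and from epimorphisms onto kernels of universal Frattini covers. Existence comes from identifying the finite quotients of $\gal(K)$. To arrive at Condition (2), one then computes the ranks of these kernels.

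We do not need to determine any absolute Galois group, and our proof of Theorem \ref{main} uses no projective or free profinite groups, no universal Frattini covers and no rank formulas. There are two reasons for this.
\begin{itemize}
\item Non-existence reduces to a few lines of finite Galois theory (Lemma \ref{trace}). It involves neither profinite groups nor PAC fields.
\item The scheme (A3) implies $A$-closedness by counting degrees, the converse needs only Sylow theory and compactness, and the same scheme serves for finite and for Pr\"{u}fer components.
\end{itemize}

Several ingredients are borrowed. Section \ref{secgen} consists of known arguments, which are credited there. The idea of proving and using pronilpotency is from \cite[Theorem 3.2]{BK}. Yanagawa obtains pronilpotency of $\gal(K)$ for e.c.\ $G$-fields, with $G$ arbitrary, by working with lifts of the action \cite[Section 10.1]{Ya}. Accordingly, we claim no novelty for Lemmas \ref{dense} and \ref{nilp}, which follow the classical proof that Frattini subgroups are nilpotent. The use of saturation to produce an extension of degree $p$ is as in \cite[Section 4]{BK}. All these arguments are given in full, and we assume no result about $G$-TCF, not even for finite $G$.

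Section \ref{secgen} lists the classical facts we quote and reduces existential closedness to $A$-closedness. Section \ref{secabs} contains the Sylow theory. Section \ref{secneg}, which is independent of Section \ref{secabs}, proves the implication $(1)\Rightarrow(2)$, and Section \ref{secpos} proves the rest of Theorem \ref{main}. Section \ref{secmisc} contains two complements.

\section{General results about $A$-fields}\label{secgen}
Here we state the results which are used without proof, and then we describe the e.c.\ $A$-fields for an arbitrary torsion Abelian group $A$.

\subsection{Classical facts}
The theory of $A$-fields is inductive. Hence every $A$-field embeds into an e.c.\ one, and $A$-TCF exists exactly when the e.c.\ $A$-fields form an elementary class, in which case they are its models \cite[Chapter 8]{Ho}.

\begin{fact}\label{pac}
\begin{enumerate}
\item The class of PAC fields is elementary, and a PAC field is existentially closed in each of its regular extensions \cite[Section 11.3]{FJ}.
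\item The theory of a perfect bounded PAC field is simple \cite{Hr,CP}.
\item The theory of a PAC field which is not separably closed is unstable \cite{Du}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Sections 2.3 and 2.5]{RZ}}]\label{sylow}
Let $\mathcal{G}$ be a profinite group.
\begin{enumerate}
\item The $p$-Sylow subgroups of $\mathcal{G}$ exist and are conjugate, and continuous epimorphisms map them onto $p$-Sylow subgroups.
\item If all the Sylow subgroups of $\mathcal{G}$ are normal, then $\mathcal{G}$ is their direct product. In this case $\mathcal{G}$ is called \emph{pronilpotent} and its $p$-Sylow subgroup is denoted by $\mathcal{G}_{(p)}$. Any closed $\mathcal{H}\leqslant\mathcal{G}$ is then pronilpotent, with $\mathcal{H}_{(p)}=\mathcal{H}\cap\mathcal{G}_{(p)}$.
\item If $\mathcal{G}$ is topologically finitely generated, then so are its open subgroups, and there are finitely many of them of each index.
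\end{enumerate}
\end{fact}

\subsection{Existentially closed $A$-fields}
The first lemma is standard Galois descent (compare \cite[Remark 2.3]{HK}).

\begin{lemma}\label{descent}
Let $F$ be a finite group and $K$ a strict $F$-field.
\begin{enumerate}
\item For any $F$-field extension $K\subseteq L$, a basis of $K$ over $K^F$ is also a basis of $L$ over $L^F$. In particular, $L=KL^F$ and $[L:K]=[L^F:K^F]$.
\item The $F$-field $K$ is interpretable, with parameters, in the pure field $K^F$.
\item If $K\subseteq L$ is an $F$-field extension and the field $K^F$ is existentially closed in $L^F$, then the $F$-field $K$ is existentially closed in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Artin's theorem, $K/K^F$ and $L/L^F$ are Galois with group $F$. Only the identity of $F$ fixes $KL^F$ pointwise, so $KL^F=L$. Thus a basis $e_1,\ldots,e_d$ of $K$ over $K^F$ spans $L$ over $L^F$. Since $d=|F|=[L:L^F]$, we get Item (1).

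In the coordinates given by this basis, the ring operations and the action of $F$ are polynomial maps. Their coefficients lie in $K^F$ and are the same for $K$ and for $L$. This gives Item (2). It also translates a quantifier-free $L_F$-formula over $K$ into a quantifier-free ring formula over $K^F$ in the coordinates, the same one for $K$ and for $L$. This gives Item (3).
\end{proof}

An $A$-closed field is perfect, because automorphisms extend uniquely to the perfect hull. Fixed fields of a perfect $A$-field are perfect too, because the Frobenius map is a bijection commuting with the action.

For finite groups, the next result goes back to \cite{Sjo,HK}; see also \cite[Section 8.3]{BK2} and \cite[Theorem 12.1.1]{Ya}. The tensor product in its proof is an instance of a construction of Hrushovski, recorded in \cite[Proposition 2.2]{BK}.

\begin{prop}\label{ec}
An $A$-field $K$ is e.c.\ if and only if it is strict, it is $A$-closed, and $K^F$ is PAC for every finite $F\leqslant A$.
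\end{prop}
\begin{proof}
Let $K$ be e.c. It is strict, since it has the strict extension $K(X_a\mid a\in A)$, where $b(X_a)=X_{ba}$. It is $A$-closed, since the minimal polynomial of any element of an algebraic $A$-field extension must have a root in $K$.

Let $F\leqslant A$ be finite, let $V$ be a geometrically integral affine variety over $K^F$, and let $I\subseteq K[X]$ be its ideal over $K$, where $X$ is a tuple of variables. For each coset $c=aF$, take a copy $X_c$ of $X$, and let $I_c\subseteq K[X_c]$ be obtained from $I$ by applying $a$ to the coefficients. The ideal $I$ is $F$-invariant, so $I_c$ depends only on $c$. The ring
$$R:=\bigotimes_{c\in A/F}K[X_c]/I_c$$
is a tensor product over $K$ of geometrically integral $K$-algebras, so it is a domain. The rule $b(X_c)=X_{bc}$, together with the action on $K$, takes $I_c$ onto $I_{bc}$. Hence it makes the fraction field of $R$ an $A$-field extension of $K$. The image of $X_F$ is a point of $V$ fixed by $F$. As $F$ is finite and $K$ is e.c., such a point exists in $K$. Thus $K^F$ is PAC.

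Conversely, assume the three conditions and let $K\subseteq L$ be an $A$-field extension. The relative algebraic closure of $K$ in $L$ is $A$-invariant, so it equals $K$. For finite $F\leqslant A$, the perfect field $K^F=K\cap L^F$ is therefore relatively algebraically closed in $L^F$, so $L^F/K^F$ is regular. By Fact \ref{pac}(1) and Lemma \ref{descent}(3), $K$ is existentially closed in $L$ as an $F$-field. This is enough, since every $L_A$-formula is an $L_F$-formula for some finite $F\leqslant A$.
\end{proof}

\section{Absolute Galois groups}\label{secabs}
This section provides the Galois-theoretic input for (A3) and for simplicity. We fix a strict $A$-closed field $K$, identify $A$ with a subgroup of $\aut(K)$, and set
$$E:=\{\sigma\in\aut(K^{\alg})\mid \sigma|_K\in A\},\qquad N:=\gal(K).$$
The restriction map $\res:E\to A$ is onto and has kernel $N$. For finite $F\leqslant A$, Artin's theorem gives $\res^{-1}(F)=\gal(K^F)$. So $E$ is the directed union of the profinite groups $\gal(K^F)$, and $N$ is open in each of them. All topological notions below refer to these profinite groups.

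\begin{lemma}\label{dense}
If $D$ is any subgroup of $E$ with $\res(D)=A$, then $D\cap N$ is dense in $N$.
\end{lemma}
\begin{proof}
Let $L\subseteq K^{\alg}$ be the fixed field of $D\cap N$. Since $D\cap N$ is normal in $D$, the group $D/(D\cap N)\cong A$ acts on $L$, and this action extends the one on $K$. Hence $L=K$, which means that $D\cap N$ is dense in $N$.
\end{proof}

\begin{lemma}\label{nilp}
For every finite $F\leqslant A$, the group $\gal(K^F)$ is pronilpotent.
\end{lemma}
\begin{proof}
We use the Frattini argument. Let $P$ be a $p$-Sylow subgroup of $\gal(K^F)$ and let $D$ be its normalizer in $E$. As $E/N$ is Abelian, $NP$ is normal in $E$. So for any $\sigma\in E$, both $P$ and $\sigma P\sigma^{-1}$ are $p$-Sylow subgroups of $NP$. They are conjugate in $NP$, hence $\sigma P\sigma^{-1}=\nu P\nu^{-1}$ for some $\nu\in N$, and $\nu^{-1}\sigma\in D$. Thus $E=ND$. The subgroup $D\cap N$ is closed in $N$, and it is dense by Lemma \ref{dense}. Therefore $N\leqslant D$, so $D=E$ and $P$ is normal.
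\end{proof}

For the rest of this section, we assume that $A$ satisfies Condition (2) of Theorem \ref{main}.

\begin{prop}\label{minimal}
Let $P:=\gal(K^{B_p})_{(p)}$. If $Q\leqslant P$ is closed and $\res(Q)=B_p$, then $Q=P$.
\end{prop}
\begin{proof}
By Lemma \ref{nilp}, we have $E=E_p\times E'$, where
$$E_p:=\bigcup_F\gal(K^F)_{(p)},\qquad E':=\bigcup_F\ \prod_{q\neq p}\gal(K^F)_{(q)}$$
are directed unions over the finite $F\leqslant A$. Moreover, $\res(E_p)=A_{(p)}$, $\res(E')=\bigoplus_{q\neq p}A_{(q)}$, and $E_p\cap N=P\cap N=N_{(p)}$.

\medskip
\noindent\textbf{Claim.} If $H\leqslant E_p$ and $\res(H)=A_{(p)}$, then $H\cap N$ is dense in $N_{(p)}$.
\begin{proof}[Proof of Claim]
The group $D:=H\times E'$ maps onto $A$. Since $\res(H)\cap\res(E')$ is trivial, $D\cap N=(H\cap N)\times(E'\cap N)$. We apply Lemma \ref{dense} and project from $N$ onto $N_{(p)}$.
\end{proof}

If $A_{(p)}$ is finite, then the Claim applies to $H=Q$. So $Q$ contains the kernel $N_{(p)}$ of $\res:P\to B_p$, and $Q=P$.

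If $A_{(p)}\cong C_{p^\infty}$, we choose generators $a_0,a_1,\ldots$ of $A_{(p)}$ such that $a_n$ has order $p^n$ and $a_{n+1}^p=a_n$. The sets $E_p\cap\res^{-1}(a_n)$ are cosets of $N_{(p)}$, so they are non-empty compact Hausdorff spaces. They form an inverse system under the continuous maps $\sigma\mapsto\sigma^p$. Its limit is non-empty, so there are $\sigma_n\in E_p$ with
$$\res(\sigma_n)=a_n,\qquad \sigma_{n+1}^p=\sigma_n\qquad (n\geqslant 0).$$
The group $H:=\bigcup_n\langle\sigma_n\rangle$ maps onto $A_{(p)}$. Since $\sigma_n^k\in N$ exactly when $p^n$ divides $k$, we have $H\cap N=\langle\sigma_0\rangle$. By the Claim, $\sigma_0=\sigma_1^p$ topologically generates $N_{(p)}$, and so $\sigma_1$ topologically generates $P$. Every proper closed subgroup of the procyclic pro-$p$ group $P$ lies in the closure of $\langle\sigma_1^p\rangle$, hence in $N$. As $Q\nsubseteq N$, we get $Q=P$.
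\end{proof}

\begin{cor}\label{bounded}
For every finite $F\leqslant A$, the field $K^F$ is bounded.
\end{cor}
\begin{proof}
By Proposition \ref{minimal}, the group $P=\gal(K^{B_p})_{(p)}$ is topologically generated by any finite subset which maps onto $B_p$. The group $N_{(p)}$ is open both in $P$ and in $\gal(K^F)_{(p)}$, so $\gal(K^F)_{(p)}$ is topologically finitely generated as well. An open subgroup of index $n$ in $\gal(K^F)$ contains $\gal(K^F)_{(q)}$ for all $q\nmid n$. It therefore corresponds to an open subgroup of index $n$ in $\prod_{p\mid n}\gal(K^F)_{(p)}$, and there are finitely many of those by Fact \ref{sylow}(3).
\end{proof}

\section{Negative results}\label{secneg}
We now prove the implication $(1)\Rightarrow(2)$ of Theorem \ref{main}. In a field of characteristic $p$, we write $\wp(x):=x^p-x$. The map $\wp$ is additive, it commutes with all automorphisms, and its kernel is $\Ff_p$.

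\begin{lemma}\label{trace}
Let $G$ be a finite Abelian group containing $C_p\times C_p$, let $F<G$ have index $p$, and let $K$ be a strict $G$-field of characteristic $p$. Then $K^F\nsubseteq\wp(K)$.
\end{lemma}
\begin{proof}
The subgroup of $p$-th powers has index at least $p^2$ in $G$, so it does not contain $F$. Hence there is a homomorphism $\chi:G\to(\Ff_p,+)$ which does not vanish on $F$. By the additive form of Hilbert's Theorem 90, there is $x\in K$ such that
$$g(x)-x=\chi(g)\qquad\text{for all }g\in G.$$
(Explicitly, $x=-\sum_{g}\chi(g)g(t)$ for any $t\in K$ with $\sum_g g(t)=1$.) Then $\wp(x)\in K^G$.

We fix $s\in G\setminus F$ and put $T(z):=z+s(z)+\dots+s^{p-1}(z)$ for $z\in K$. The additive map $T$ commutes with $\wp$ and with $G$. On $K^F$ it is the trace of the Galois extension $K^F/K^G$, so $T(K^F)=K^G$.

Suppose that $K^F\subseteq\wp(K)$. Then there is $y\in K$ such that
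$$\wp(y)\in K^F,\qquad T(\wp(y))=\wp(x).$$
The first condition gives $h(y)-y\in\Ff_p$ for all $h\in F$, and the second gives $x-T(y)\in\Ff_p$. Since $T$ is multiplication by $p$ on $\Ff_p$, we obtain for all $h\in F$:
$$\chi(h)=h(x)-x=h(T(y))-T(y)=T(h(y)-y)=0.$$
This contradicts the choice of $\chi$.
\end{proof}

\begin{theorem}\label{negative}
If $A_{(p)}$ is infinite and not isomorphic to $C_{p^\infty}$, then $A$-$\mathrm{TCF}$ does not exist.
\end{theorem}
\begin{proof}
The group $A$ contains $C_p\times C_p$. Otherwise the finite subgroups of $A_{(p)}$ would all be cyclic, so they would form a chain with union $C_{p^\infty}$.

Suppose that $A$-TCF exists. The trivial $A$-field $\Ff_p$ embeds into a model, so there is an $\aleph_0$-saturated model $K$ of characteristic $p$. It is e.c., hence strict and $A$-closed. Any finite subset of $A$ lies in a finite subgroup $F$ which contains $C_p\times C_p$. As $A_{(p)}$ is infinite, $A/F$ has an element of order $p$, so $F$ has index $p$ in some $G\leqslant A$. By Lemma \ref{trace}, the set of formulas
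$$\{a(z)=z\mid a\in A\}\cup\{\forall y\ (y^p-y\neq z)\}$$
is finitely satisfiable in $K$. Let $c\in K$ realize it. The Artin--Schreier polynomial $f:=X^p-X-c$ has no root in $K$, so it is irreducible over $K$. Since $A$ fixes $f$, the action on coefficients makes $K[X]/(f)$ a proper algebraic $A$-field extension of $K$, a contradiction.
\end{proof}

\section{Positive results}\label{secpos}
Throughout this section, $A$ satisfies Condition (2) of Theorem \ref{main}. The axioms of $T_A$ are first-order: the fields $K^F$ are definable, Fact \ref{pac}(1) takes care of (A2), and (A3) is one sentence for each $p$ and each degree. The idea of considering objects which are defined over the fixed field and irreducible over $K$ appears, for finite groups, in the ``$K$-strongly PAC'' condition of \cite{HK}.

\begin{theorem}\label{positive}
The models of $T_A$ are exactly the e.c.\ $A$-fields.
\end{theorem}
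\begin{proof}
By Proposition \ref{ec}, and since $A$-closed fields are perfect, it is enough to show that a strict perfect $A$-field $K$ is $A$-closed if and only if it satisfies (A3).

Assume that $K$ is $A$-closed and let $f\in K^{B_p}[X]$ be irreducible over $K$. Let $S\leqslant\gal(K^{B_p})$ be the stabilizer of a root of $f$, which is an open subgroup of index $\deg f$. The group $\gal(K)$ is transitive on the roots of $f$, so $\gal(K^{B_p})=\gal(K)S$, that is, $\res(S)=B_p$. As $B_p$ is a $p$-group, we also have $\res(S_{(p)})=B_p$. By Proposition \ref{minimal}, $S$ contains the $p$-Sylow subgroup of $\gal(K^{B_p})$. Hence its index $\deg f$ is prime to $p$.

Assume now that $K$ has a proper algebraic $A$-field extension $L$. We take $x\in L\setminus K$ and a prime $p$ dividing $[K(x):K]$. Then $M:=K(b(x)\mid b\in B_p)$ is a finite $B_p$-field extension of $K$ whose degree is divisible by $p$. By Lemma \ref{descent}(1), we have
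$$M=KM^{B_p},\qquad [M^{B_p}:K^{B_p}]=[M:K].$$
The field $K^{B_p}$ is perfect, so $M^{B_p}=K^{B_p}(\alpha)$ for some $\alpha$, and then $M=K(\alpha)$. The minimal polynomial of $\alpha$ over $K^{B_p}$ has degree $[M:K]=[K(\alpha):K]$. So it is irreducible over $K$, and (A3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence is given by Theorems \ref{negative} and \ref{positive}. Let $K$ be a model of $A$-TCF.

For finite $F\leqslant A$, the field $K^F$ is perfect and PAC, and it is bounded by Corollary \ref{bounded}. By Fact \ref{pac}(2) and Lemma \ref{descent}(2), the $L_F$-reduct of $K$ is interpretable in a structure with a simple theory, so no $L_F$-formula has the tree property. Every $L_A$-formula belongs to some such $L_F$, so the theory of $K$ is simple.

Let $A$ be infinite. We choose finite subgroups $1\neq F_0<F_1<\cdots$ of $A$, with all inclusions proper, and put $K_n:=K^{F_n}$. The definable PAC field $K_0$ has the proper separable extension $K$, so the theory of $K$ is unstable by Fact \ref{pac}(3).

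Finally, $K_{n+1}$ is a proper subfield of $K_n$ by strictness, and it is infinite, being PAC. So it has infinite index in the additive group of $K_n$. The cosets $c+K_n$, for $c\in K_0$ and $n\geqslant0$, thus form an infinitely branching tree of height $\omega$ under inclusion. Its $n$-th level consists of pairwise disjoint instances of the formula $x-y\in K_n$. A supersimple theory admits no such tree, since it yields an infinite dividing chain (see \cite[Chapter 5]{Wa}).
\end{proof}

\section{Miscellaneous remarks}\label{secmisc}
The proof of Theorem \ref{main} is complete. We recover here two further conclusions of \cite{BK,Ya}, using one more classical result: by a theorem of Ax, the absolute Galois group of a PAC field is projective \cite[Theorem 11.6.2]{FJ}.

\subsection{Fixed characteristic}
Theorem \ref{main} also holds for $A$-fields of any fixed characteristic. Only Section \ref{secneg} made a choice of characteristic, and there Lemma \ref{trace} can be replaced with the following.

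\begin{lemma}
Let $F<G$ be as in Lemma \ref{trace}, and let $K$ be a strict $G$-field such that $K^G$ is PAC. Then some monic $f\in K^F[X]$ of degree $p$ is irreducible over $K$.
\end{lemma}
\begin{proof}
We take homomorphisms $\chi_1,\chi_2:G\to\Ff_p$ such that $\ker\chi_1=F$ and $\chi_2$ does not vanish on $F$. Then $(\chi_1,\chi_2)$ maps $G$ onto $\Ff_p^2$. By projectivity, there is a continuous homomorphism $\rho=(\rho_{ij})$ from $\gal(K^G)$ to the group of upper unitriangular $3\times3$ matrices over $\Ff_p$ such that $\rho_{12}=\chi_1\circ\res$ and $\rho_{23}=\chi_2\circ\res$. Matrices with superdiagonals $(1,0)$ and $(0,1)$ do not commute, so $\rho$ does not factor through the Abelian group $G$. Hence $\rho_{13}$ does not vanish on $\gal(K)$. On $\gal(K^F)$ we have $\rho_{12}=0$, so $\rho_{13}$ is a homomorphism there. Its kernel defines a Galois extension of $K^F$ of degree $p$ which is not contained in $K$, and is therefore linearly disjoint from $K$ over $K^F$. We take for $f$ the minimal polynomial of a primitive element.
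\end{proof}
By Proposition \ref{ec}, this lemma applies to e.c.\ $A$-fields. In the proof of Theorem \ref{negative}, saturation applied to the coefficients now gives a monic $f\in K^A[X]$ of degree $p$ which is irreducible over $K$, and the same contradiction follows.

\subsection{The absolute Galois group of a model}
Let $K\models T_A$. The group $P$ from Proposition \ref{minimal} is a closed subgroup of a projective group, so it is projective \cite[Proposition 22.4.7]{FJ}. Proposition \ref{minimal} says that $\res:P\to B_p$ is a Frattini cover, so it is the universal Frattini cover $\widetilde{B_p}\to B_p$ \cite[Proposition 22.6.1]{FJ}. Its kernel is $\gal(K)_{(p)}$, and Lemma \ref{nilp} gives the formula obtained in \cite[Section 5]{BK}:
$$\gal(K)\cong\prod_p\ker\left(\widetilde{B_p}\to B_p\right).$$

\begin{thebibliography}{99}

\bibitem{BK} \"{O}.~Beyarslan and P.~Kowalski, \emph{Model theory of Galois actions of torsion Abelian groups}, J. Inst. Math. Jussieu \textbf{22} (2023), 2943--2985; arXiv:2003.02329.

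\bibitem{BK2} \"{O}.~Beyarslan and P.~Kowalski, \emph{Melnikov residuals and stationary amalgamation in PAC fields}, preprint, 2026, arXiv:2611.21508.

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

\bibitem{CP} Z.~Chatzidakis and A.~Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem{Du} J.-L.~Duret, \emph{Les corps faiblement alg\'{e}briquement clos non s\'{e}parablement clos ont la propri\'{e}t\'{e} d'ind\'{e}pendance}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980, 136--162.

\bibitem{FJ} M.~D.~Fried and M.~Jarden, \emph{Field Arithmetic}, third edition, Springer, 2008.

\bibitem{Ho} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Hoff} D.~M.~Hoffmann, \emph{Model theoretic dynamics in Galois fashion}, Ann. Pure Appl. Logic \textbf{170} (2019), 755--804.

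\bibitem{HK} D.~M.~Hoffmann and P.~Kowalski, \emph{Existentially closed fields with finite group actions}, J. Math. Log. \textbf{18} (2018), 1850003.

\bibitem{Hr} E.~Hrushovski, \emph{Pseudo-finite fields and related structures}, in: Model Theory and Applications, Quad. Mat. 11, Aracne, 2002, 151--212.

\bibitem{Mac} A.~Macintyre, \emph{Generic automorphisms of fields}, Ann. Pure Appl. Logic \textbf{88} (1997), 165--180.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite Groups}, second edition, Springer, 2010.

\bibitem{Sjo} N.~Sj\"{o}gren, \emph{The model theory of fields with a group action}, Research Reports in Mathematics, Stockholm University, 2005.

\bibitem{Wa} F.~O.~Wagner, \emph{Simple Theories}, Kluwer, 2000.

\bibitem{Ya} M.~Yanagawa, \emph{A dichotomy for $\ast$-saturated pseudo-existentially closed $G$-fields}, preprint, 2026, arXiv:2612.38868.

\end{thebibliography}
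\end{document}
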